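# On the universality of the Lagrangian scaling exponents of tracers and heavy particles in turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrangian velocity structure functions of heavy particles and tracers in a Navier–Stokes flow are studied through matching upper and lower bounds. We make three equal-time hypotheses: the Eulerian velocity has scaling exponents $\xi(q)$, the pressure scales like a squared velocity, and clustering weakens in the inertial range. We then prove that the Lagrangian exponents of order $p\ge2$ do not depend on the Stokes number and are given exactly by $\zeta(q-\xi(q))=\xi(q)$. If clustering is governed by the local Stokes number, heavy particles have no bottleneck at the level of exponents, however small their fixed Stokes number. For tracers, an explicit condition on $\xi$ forces a bottleneck that survives at infinite Reynolds number.

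---

Cloud droplets, sprays and airborne dust are much denser than the turbulent fluid that carries them, and they do not follow it exactly. They leave vortices, gather in clusters and respond weakly to fast fluctuations [1]. Any stochastic model of their motion must decide whether these effects change the scaling laws of their velocity. Bec *et al.* [2] addressed this question numerically for Stokes numbers $St\lesssim1$. At long lags they found relative exponents in $[1.55,1.75]$ at fourth order and in $[1.8,2.4]$ at sixth order, independent of $St$ within error bars. Near the Kolmogorov time they found a dip in the local slopes of tracers, the bottleneck, which inertia strongly reduces. They left open whether this universality persists at larger Reynolds numbers.

Later work has been mostly numerical or phenomenological. The multifractal relation between Eulerian and Lagrangian exponents [3,4] is supported by simulations of tracers [5,6], but it rests on a dimensional argument and has been questioned [7]. The dip has been modelled with a fluctuating dissipative time [8,9]. For heavy particles, Benzi *et al.* [10] tested a refined similarity hypothesis and estimated the acceleration flatness by stopping the inertial range at the response time. On the rigorous side, Isett [11] (Euler) and Chang [12] (Navier–Stokes) bounded the velocity increments of tracers in uniformly Hölder continuous flows. These are upper bounds only, and they include neither inertia nor intermittency. Their extension to intermittent fields is raised as a question in [13].

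This Letter derives the exponents themselves from equal-time hypotheses, for tracers and heavy particles together. The main new step is a lower bound. Particles flying freely through an eddy would change their density, so particles that stay nearly uniform have to turn.

Let $u$ be a smooth, possibly random, solution of
$$\partial_tu+u\cdot\nabla u=-\nabla P+\nu\Delta u+f,\qquad\nabla\cdot u=\nabla\cdot f=0,$$
in the unit periodic cube for $0\le t\le3$, with $|u|,|f|\le1$. We set $Re=1/\nu$, $\tau_\eta=\nu^{1/2}$ and $\eta=\nu^{3/4}$. Particles with response time $\tau_s=St\,\tau_\eta$ obey
$$\dot X=V,\qquad\tau_s\dot V=-W,\qquad W=V-u(X,t).\tag{1}$$
Their initial distribution may depend on the flow. We only require $|V|\le1$, which (1) preserves. Tracers have $\tau_s=0$ and are uniformly distributed. We write $\langle\cdot\rangle$ for the average over space and realizations, $\|\cdot\|_m$ for the associated norms, and $\langle\cdot\rangle_s$ for the average over particles and realizations. The Lagrangian structure functions are
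$$S^{(p)}(\tau)=\int_1^2\langle|V(t+\tau)-V(t)|^p\rangle_s\,dt.$$

Fix a smooth radial $\phi\ge0$ of unit integral, supported in the unit ball. A subscript $r$ on $u$, $P$ or $f$ means convolution with $\phi_r=r^{-3}\phi(\cdot/r)$. Let $\mu_t$ be the periodically extended distribution of particle positions, with unit mass per cube. The hypotheses concern the equal-time fields
$$\omega_r(x)=\sup_{|y|\le r}|u(x+y)-u(x)|,\qquad\pi_r=|r^2\Delta P_r|^{1/2},\qquad\rho_r(x)=\frac{\mu_t(B(x,r))}{|B(x,r)|}.$$
The notation $A\lesssim B$ means $A\le C_\epsilon\lambda^{-\epsilon}B$ for every $\epsilon>0$, where $\lambda$ is the small length or time under consideration. Constants never depend on $\nu$, $\tau_s$, $t$ or the cutoff $\tau_0$ introduced next.

Let $\xi$ be concave and nondecreasing, with $\xi(0)=0$ and $\xi(3)=1$. Fix an order $q\ge3$ at which $h=\xi'(q)$ exists, and a time $\tau_0\ge\max(\tau_\eta,\tau_s)$. We assume that, at all times and for $\tau_0^{3/2}\le r\le1$,
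$$\langle\omega_r^m\rangle\lesssim r^{\xi(m)}\quad\text{for each }m>0,\tag{E}$$
$$\langle\pi_r^q\rangle\gtrsim r^{\xi(q)}\quad\text{for }r\text{ below some fixed scale},\tag{P}$$
$$\langle\Phi(\rho_r-1)\rangle\lesssim(\tau_0/r)^q\,r^{\xi(q)},\qquad\Phi(z)=\min(|z|,|z|^q).\tag{C}$$
Hypothesis (E) is Eulerian multiscaling, stated for the largest increment in a ball. Hypothesis (P) is the usual dimensional scaling of the pressure. Hypothesis (C), which is automatic for tracers, involves only particle positions and allows arbitrary clustering below the cutoff.

**Theorem 1.** *Assume (E), (P) and (C), and put*
$$p=q-\xi(q),\qquad\zeta(p)=\xi(q).\tag{2}$$
*For every $\epsilon>0$ there is $\tau_*>0$, independent of $\nu$, $\tau_s$ and $\tau_0$, such that*
$$\tau^{\zeta(p)+\epsilon}\le S^{(p)}(\tau)\le\tau^{\zeta(p)-\epsilon}\qquad\text{for }\tau_0\le\tau\le\tau_*.$$

As $q$ runs over $[3,\infty)$, $p$ runs over $[2,\infty)$, and $\zeta(2)=1$. Inertia enters only through the cutoff $\tau_0$, which depends on how much is assumed about clustering.

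- Suppose only that $\sup_t\langle|\rho_r-1|\rangle\to0$ at each fixed $r$ as $\nu,\tau_s\to0$. Since $\|\rho_r-\rho_{r'}\|_1\le C|r-r'|/r$, the convergence is locally uniform in $r$. Then (C) holds with some slowly vanishing $\tau_0$, which already gives the same exponents for every $St$.
- The pair-correlation law $\langle(\rho_r-1)^2\rangle\le C\tau_s^2r^{-4/3}$ of [14] gives (C) with $\tau_0=\max(\tau_\eta,\tau_s^{2/q})$, because $\Phi(z)\le z^2$.
- If the density contrast is bounded in $q$-th mean by the local Stokes number $\tau_s\omega_r/r$, as the phenomenology of [14,15] suggests, then $\tau_0=\max(\tau_\eta,\tau_s)$.

In the last case, at fixed $St>0$, the short lags are determined as well.

**Theorem 2.** *If in addition $\tau_0/\tau_s$ stays bounded as $\tau_0\to0$, then uniformly in $0<\tau\le\tau_0$*
$$S^{(p)}(\tau)=\tau^p\,\tau_s^{\zeta(p)-p+o(1)}.$$
*In particular, the time-averaged $p$-th moment of the acceleration is $\tau_s^{\zeta(p)-p+o(1)}$.*

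To discuss the bottleneck, we assume the hypotheses at $q=3$ too and consider the mean extended self-similarity slope
$$m_p(\tau_1,\tau_2)=\frac{\ln[S^{(p)}(\tau_2)/S^{(p)}(\tau_1)]}{\ln[S^{(2)}(\tau_2)/S^{(2)}(\tau_1)]}.$$
Take heavy particles as in Theorem 2, with fixed $St$, and two small lags whose ratio is at least a power of $Re$. Then $m_p$ is asymptotically a weighted mean of $\zeta(p)$ and $p/2$, so it does not dip below $\zeta(p)$. Tracers behave differently.

**Theorem 3.** *Consider tracers, with acceleration $a$ and $\tau_0=\tau_\eta$.*

*(i) If (P) also holds at order $2p$, then $\langle|a|^p\rangle\gtrsim\eta^{\xi(2p)-p}$. This exceeds the moment of Theorem 2, at any fixed $St>0$, by a factor of at least $Re^{\gamma-o(1)}$, where*
$$\gamma=\tfrac14[p+2\zeta(p)-3\xi(2p)]\ge\tfrac14(1-3h)(p-\zeta(p)).$$

*(ii) Suppose that the flow is statistically stationary and that the upper bound (E) holds for all $r>0$. Define $\chi$ by $\xi(4+\chi)=2-\chi$, and suppose that $\beta=\frac34(1-h)>\chi$. For every $\epsilon>0$ and all small $\nu$ there is a lag $\tau_1\le\nu^{\beta-\epsilon}$ with*
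$$m_p(\tau_1,\tau_\eta)\le\zeta(p)\,\frac{\beta-1/2}{2\beta-\chi-1/2}+\epsilon.\tag{3}$$

Since $\beta>\chi\ge1/2$, the fraction in (3) lies strictly between zero and one. As an illustration, take the She–Lévêque exponents $\xi(q)=q/9+2-2(2/3)^{q/3}$ [16]. Theorem 1 gives $\zeta(4)\simeq1.71$ and $\zeta(6)\simeq2.26$ for every $St$. One has $\chi\simeq0.5705$, while $\beta\simeq0.573$ for $p=4$ and $\beta\simeq0.600$ for $p=6$. The tracer slopes must therefore fall below $1.66$ and $1.75$, respectively. At fourth order $\gamma\simeq0.20$.

We turn to the proofs. Write $\zeta=\zeta(p)$ and $\sigma=\zeta/q$. The properties of $\xi$ give
$$0\le h\le\sigma\le\tfrac13,\qquad1\le\zeta\le p/2.$$
Since $\omega_r\le2$, (E) extends to $r>1$.

*The coarse-grained acceleration.* This first estimate is of the kind used in [11,17]. Fix $x$ and put $v=u-u(x)$. Incompressibility gives
$$\Delta P=-\partial_i\partial_j(v_iv_j),\tag{4}$$
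and hence $\pi_r\le C\omega_r$. The function $\phi-\phi_2$ is radial with zero integral. By Newton's theorem it equals $\Delta\Psi$ for a smooth $\Psi$ supported in $B(0,2)$. Thus, with $\Psi_R=R^{-3}\Psi(\cdot/R)$,
$$\nabla(P_R-P_{2R})=-R^2(\nabla\partial_i\partial_j\Psi_R)*(v_iv_j),\tag{5}$$
which is bounded at $x$ by $C\omega_{2R}^2/R$. Now consider
$$A_r=(\partial_t+u_r\cdot\nabla)u_r=-\nabla\cdot[(u\otimes u)_r-u_r\otimes u_r]-\nabla P_r+\nu\Delta u_r+f_r.$$
The bracket is unchanged when $u$ is replaced by $v$. Summing (5) over $R=2^kr$, we obtain
$$|A_r|\le1+C\nu\frac{\omega_r}{r^2}+C\sum_{k\ge0}\frac{\omega_{2^kr}^2}{2^kr}.$$
For $\tau_0^{3/2}\le r\le1$ we have $\nu\le r^{4/3}\le r^{1+\sigma}$, so (E) yields
$$\|A_r\|_{q/2}\lesssim r^{2\sigma-1}.\tag{6}$$

*The upper bound.* As in [11], we compare trajectories with those of $u_r$. Take a small $T\ge3\tau_0$, a speed $U\in[T^{1/2},2]$ and a lag $t\le T$. Set
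$$r=UT,\qquad\Pi=r^\zeta U^{-q}=T^\zeta U^{-p}.\tag{7}$$
We measure time from the start of an interval of length $T$. Let $Y$ be the trajectory of $u_r$ that starts at $x$, and define
$$\Omega(t')=\omega_{2r}(Y(t'),t'),\qquad\bar\Omega(t')=\frac1{\tau_s}\int_0^{t'}e^{-(t'-t'')/\tau_s}\,\Omega(t'')\,dt'',$$
with $\bar\Omega=\Omega$ for tracers. Call $x$ *calm* if each of the six quantities
$$\Omega(0),\quad\Omega(T),\quad\bar\Omega(t),\quad\bar\Omega(T),\quad\frac1T\int_0^T\Omega,\quad\int_0^T|A_r(Y)|$$
is at most $U/20$. The flow of $u_r$ preserves volume. By Minkowski's inequality, the first five quantities have $L^q$ norm $\lesssim r^\sigma$. By (6), the last has $L^{q/2}$ norm $\lesssim r^{2\sigma}/U$. Markov's inequality then shows that the set $N$ of points that are not calm has $\langle1_N\rangle\lesssim\Pi$.

A particle with no calm point within distance $r$ has its whole $r$-ball in $N$. By Fubini's theorem, the fraction of such particles is at most
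$$\langle\rho_r1_N\rangle\le2\langle1_N\rangle+2\langle\Phi(\rho_r-1)\rangle\lesssim\Pi,\tag{8}$$
because the right-hand side of (C) equals $(\tau_0/T)^q\Pi$.

Consider next a particle that starts within $r$ of a calm point, with $|W(0)|\le2U$. The separation $Z=X-Y$ satisfies
$$\tau_s\ddot Z+\dot Z=u(X)-u_r(Y)-\tau_sA_r(Y),\qquad|\dot Z(0)|\le2.1\,U.$$
As long as $|Z|\le2r$, we have $|u(X)-u_r(Y)|\le2\Omega$, and therefore
$$|\dot Z(t')|\le2.1\,Ue^{-t'/\tau_s}+2\bar\Omega(t')+U/20.\tag{9}$$
Integrating, and using $\tau_s\le T/3$ and $\int_0^T\bar\Omega\le\int_0^T\Omega$, we get $|Z|\le1.85\,r$. Hence (9) holds on the whole interval. It follows that
$$|W(T)|\le|\dot Z(T)|+2\Omega(T)\le U,$$
$$|V(t)-V(0)|\le|\dot Z(t)|+|\dot Z(0)|+U/20\le5U.$$

Return to the original time, and let $F(U,t_0)$ be the fraction of particles with $|W(t_0)|>U$. The first of these two bounds, together with (8), gives
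$$F(U,t_0)-F(2U,t_0-T)\lesssim T^\zeta U^{-p}.$$
Since $F=0$ for $U\ge2$, this recursion ends after $O(\ln(1/T))$ steps, which take less than unit time for small $T$. Summing the geometric series gives $F(U,t_0)\lesssim T^\zeta U^{-p}$ for $t_0\in[1,3]$. By the second bound, the same estimate holds for the fraction of particles with $|V(t_0+t)-V(t_0)|>5U$, when $t_0\in[1,2]$.

We integrate these tails against $U^{p-1}dU$. Speeds below $T^{1/2}$ contribute $O(T^{p/2})=O(T^\zeta)$, and the remaining range costs only a logarithm. Taking $T=3\tau$, we find for all small $\tau\ge\tau_0$
$$\langle|W(t_0)|^p\rangle_s\lesssim\tau^\zeta,\qquad\sup_{t\le\tau}\langle|V(t_0+t)-V(t_0)|^p\rangle_s\lesssim\tau^\zeta,\tag{10}$$
in the respective ranges of $t_0$. This proves the upper bound in Theorem 1.

*The lower bound.* We first select the eddies that dominate (P). Fix $0<\kappa<1/6$ and put $\kappa'=\kappa/(2q+1)$. For small $r$, let
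$$M=r^{-\kappa},\qquad U=r^{h+\kappa'},\qquad U'=r^{h-\kappa'},$$
and define $T$ and $\Pi$ by (7). Since $\xi(q\pm d)=\zeta\pm hd+o(d)$, a small fixed $d>0$ gives, by (E) and $\pi_r\le C\omega_r$,
$$\langle\pi_r^q1_{\pi_r<U}\rangle+\langle\pi_r^q1_{\pi_r>U'}\rangle\le U^d\langle\pi_r^{q-d}\rangle+U'^{-d}\langle\pi_r^{q+d}\rangle\lesssim r^{\zeta+d\kappa'/2}.$$
By (P), the range $U\le\pi_r\le U'$ therefore contributes at least $r^{\zeta+\kappa'}$ to $\langle\pi_r^q\rangle$. Hence
$$\operatorname{Prob}(\pi_r\ge U)\ge r^{\zeta+\kappa'}U'^{-q}=\Pi/M.\tag{11}$$

Now set
$$t=M^{-4}T,\qquad\ell=M^{-5q-2}r,\qquad n=5q+12,$$
and suppose that $\tau_0\le M^{-n}T$. Since $T\le Mr^{2/3}$, this ensures $\ell\ge\tau_0^{3/2}$, so the hypotheses apply at every scale that we use. Fix $t_0\in[1,3/2]$. Fields are evaluated at $t_0$ unless stated otherwise, and $x^*=x+t\,u(x)$ denotes the end of a free flight from $x$. Call $x$ *active* if the following four conditions hold:

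(a) $\pi_r(x)\ge U$.

(b) $\omega_R(x)\le MUR/r$ for all $R\ge r$.

(c) The mean of $\omega_\ell$ over $B(x,3r)$ is at most $M^{-5}U$.

(d) The means of $|\rho_\ell-1|$ over $B(x,3r)$ at time $t_0$, and over $B(x^*,3r)$ at time $t_0+t$, are at most $M^{-9}$.

Condition (b) says that $t\,\omega_R(x)\le M^{-3}R$. For large $M$ it implies
$$|y^*-x^*|\ge\tfrac12|y-x|\qquad\text{whenever }|y-x|\ge r.\tag{12}$$
Thus, for any $z$, the points $x$ that satisfy (b) and $|x^*-z|\le3r$ form a set of diameter at most $12r$. We call this the overlap property. It replaces volume preservation, which free flight lacks.

Most of the points counted in (11) are active. By Markov's inequality at dyadic $R$, (b) fails with probability $\lesssim M^{-q}\Pi\sum_k2^{-kp}$. Since $\zeta\ge1$, (c) fails with probability $\lesssim\ell^\zeta M^{5q}U^{-q}\le M^{-2}\Pi$. For (d), we use the inequality $|z|\le\delta+\delta^{1-q}\Phi(z)$ with $\delta=M^{-9}/2$. If (d) fails, the mean of $\Phi(\rho_\ell-1)$ over one of the two balls exceeds $\delta^q$. By (C), and by the overlap property for the second ball, the probability that (b) holds and (d) fails is
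$$\lesssim M^{9q}\tau_0^q\ell^{-p}=M^{9q+(5q+2)p}(\tau_0/T)^q\,\Pi\le M^{-q}\Pi.$$
Consequently, for small $r$,
$$\operatorname{Prob}(x\text{ is active})\ge\Pi/(2M).\tag{13}$$

Let $x$ be active and put $g(y)=\phi_r(y^*-x^*)$. The integral $\int g\,d\mu_{t_0}$ is the smoothed density that free flight would produce at $x^*$. By (12), $g$ is supported in $B(x,2r)$. In that ball $g(y)=\phi_r(y-x+tv(y))$, with $t|v|\le2M^{-3}r$. We expand to second order in $tv$. The linear term integrates to zero by incompressibility, and the quadratic term is given by (4):
$$\int g\,dy=1-\tfrac12t^2\Delta P_r(x)+O(M^{-9}),\qquad t^2|\Delta P_r(x)|\ge M^{-8}.\tag{14}$$
The last inequality is (a).

We next replace $dy$ by the particle distribution. Within distance $\ell$ of $y$, the function $g$ varies by at most $Cr^{-4}(\ell+t\omega_\ell(y))$. Hence
$$\Big|\int g\,d\mu_{t_0}-\int g\,dy\Big|\le\frac C{r^3}\int_{B(x,3r)}\Big[\frac{\ell+t\omega_\ell}{r}\,\rho_\ell+|\rho_\ell-1|\Big]dy=O(M^{-9}).$$
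Here we used $\rho_\ell\le1+|\rho_\ell-1|$, conditions (c) and (d), and the bound $t\omega_\ell\le2t\omega_{4r}(x)\le r$ in that ball. The same argument shows that the actual smoothed density at time $t_0+t$ is
$$\int\phi_r(y-x^*)\,d\mu_{t_0+t}(y)=1+O(M^{-9}).$$
By (14), the actual and free-flight densities differ by at least $M^{-8}/4$.

This difference must come from deflected particles. Define the deflection speed
$$D=|X(t_0+t)-X(t_0)^*|/t.$$
Per unit mass, a particle contributes at most $Cr^{-4}tD$ to the difference. It contributes nothing unless it belongs to the set $\Gamma_x$ of particles that start in $B(x,2r)$ or end in $B(x^*,r)$. By (d), $\Gamma_x$ has mass at most $Cr^3$. Integrating over particle mass and then applying Hölder's inequality, we obtain
$$r^{-3}\int_{\Gamma_x}D\ge cM^{-4}U,\qquad r^{-3}\int_{\Gamma_x}D^p\ge cM^{-4p}U^p.$$
By the overlap property, a given particle belongs to $\Gamma_x$ only for a set of active $x$ of volume at most $Cr^3$. Averaging over $x$ and realizations, and using (13), we arrive at
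$$\langle D^p\rangle_s\ge cM^{-4p-1}U^p\,\Pi\ge cM^{-5p}T^\zeta.\tag{15}$$

It remains to pass to a fixed lag. Given a small $\tau\ge\tau_0$, choose $r$ so that $T=M^n\tau$. Then $M$ is a fixed positive power of $1/\tau$, and $M\le\tau^{-2\kappa}$ because $\tau\le T\le r^{1/2}$. By (1),
$$D\le|W(t_0)|+\frac1t\int_0^t|V(t_0+t')-V(t_0)|\,dt'.\tag{16}$$
For any $0<\tau'\le\tau$, split $t'$ into at most $T/\tau'$ steps of length $\tau'$ and a shorter remainder. Take $L^p$ norms over particles, realizations and $t_0\in[1,3/2]$. Bounding $W$ and the remainder by (10) gives
$$cM^{n\zeta/p-5}\,\tau^{\zeta/p}\le\frac T{\tau'}\,S^{(p)}(\tau')^{1/p}+C_\epsilon\tau^{\zeta/p-\epsilon}.$$
Since $n\zeta/p>5$, the last term is negligible for small $\epsilon$ and $\tau$. Therefore
$$S^{(p)}(\tau')\ge(\tau'/\tau)^p\,\tau^{\zeta+2np\kappa}.\tag{17}$$
As $\kappa$ is arbitrarily small, the choice $\tau'=\tau$ completes the proof of Theorem 1.

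Theorem 2 follows at once. Its lower bound is (17) with $\tau=\tau_0$. Its upper bound follows from $|\dot V|=|W|/\tau_s$ and (10) with $\tau=\tau_0$. Letting the lag tend to zero gives the acceleration moment.

*The tracer bottleneck.* The fluid acceleration $a=-\nabla P+\nu\Delta u+f$ satisfies $\nabla\cdot a=-\Delta P$. By Young's inequality, $\langle\pi_\eta^{2p}\rangle\le C\eta^p\langle|a|^p\rangle$, and (P) gives the first claim of Theorem 3(i). Comparison with Theorem 2 gives $\gamma$. Its lower bound follows from concavity, which yields $\xi(2p)\le\zeta+h(p-\zeta)$.

For part (ii), we need to show that the acceleration variance does not exceed its multifractal estimate $\nu^{-\chi}$ [3,4,18]. Fix $m>4+\chi$, so that $m+\xi(m)>6$. Writing $\delta_yu=u(\cdot+y)-u$, we have from (E), for some $c>0$ and all $|y|\le1$,
$$\langle|\delta_yu|^m\rangle\le C|y|^{6-m+c}.\tag{18}$$
Let $H=\|\Delta u\|_2$, which is finite for a bounded stationary solution, and let $G=\langle|\nabla u|^3\rangle$. The field $\nabla(u_R-u_{2R})=R^2\nabla\Psi_R*\Delta u$ has second moment at most $CR^2H^2$. By (18), its $m$-th moment is at most $CR^{6-2m+c}$. Hölder's inequality bounds its third moment by $CR^{c/(m-2)}H^{2(m-3)/(m-2)}$. Summing the $L^3$ norms over dyadic $R\le1/2$, we find
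$$G\le C+CH^{2(m-3)/(m-2)}.$$
The stationary enstrophy balance gives $\nu H^2\le G+H$. Together these imply $H^2\le C\nu^{2-m}$ and $G\le C\nu^{3-m}$.

Interpolating between $\langle|\delta_yu|^3\rangle\le G|y|^3$ and (18) now gives
$$\langle|\delta_yu|^4\rangle\le C\nu^{4-m}|y|^{2+c/(m-3)}.$$
The $L^2$ norms of (5) are therefore summable over dyadic $R$, and $\|\nabla P\|_2^2\le C\nu^{4-m}$. The viscous term $\nu^2H^2$ obeys the same bound. Letting $m$ decrease to $4+\chi$, we conclude that
$$\langle|a|^2\rangle\le\nu^{-\chi-o(1)}.\tag{19}$$

Here (E) holds at all scales and $\rho_\ell=1$, so the proof of (15) needs no restriction on $\tau_0$. We apply it with $r=\eta$, for which $T=\nu^{\beta+O(\kappa)}$. By (16) with $W=0$, and by (19), some lag $\tau_1\le T$ satisfies
$$S^{(p)}(\tau_1)\ge\nu^{\beta\zeta+O(\kappa)},\qquad S^{(2)}(\tau_1)\le T^2\langle|a|^2\rangle\le\nu^{2\beta-\chi-O(\kappa)}.$$
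Theorem 1 gives $S^{(p)}(\tau_\eta)=\nu^{\zeta/2+o(1)}$ and $S^{(2)}(\tau_\eta)=\nu^{1/2+o(1)}$. Inserting these four estimates in $m_p$ and taking $\kappa$ small proves (3).

The hypotheses of Theorem 1 are compatible, and neither (P) nor (C) can simply be dropped. Take $0<h<1/3$ and a steady Euler flow made of disjoint, compactly supported columnar vortices with rigidly rotating cores. Give the vortices of radius $2^{-j}$, $j_0\le j\le J$, the speed $2^{-jh}$, and pack them in consecutive slabs of thickness proportional to $2^{-j(1-3h)}$. Choose $\nu$ small and $f=-\nu\Delta u$. Summing over $j$ gives (E), and the cores of radius comparable to $r$ give (P), with $\xi(m)=\min(m,hm+1-3h)$ and $\tau_0^{3/2}=2^{-J}$. Uniformly seeded particles satisfy (C) when $\tau_s$ is small enough. Particles at rest between the vortices, however, have $S^{(p)}=0$. Likewise, tracers in a steady parallel shear flow have $S^{(p)}=0$ however rough the profile, and there (P) fails.

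In conclusion, the universality observed in [2] at two orders and moderate Stokes numbers follows from the equations of motion at every order $p\ge2$ where the equal-time hypotheses hold. The common exponents are exactly the multifractal ones. When clustering is governed by the local Stokes number and $h<1/3$, the limits $St\to0$ and $Re\to\infty$ do not commute for the acceleration exponents.

These results are conditional: we have not derived (E), (P) or (C) from the Navier–Stokes equations, although each can be tested on instantaneous snapshots. They also concern exponents only. They fix neither the prefactors nor the position of the dip at finite Reynolds number, and they do not identify the structures responsible for it as vortex filaments.

---

[1] J. Bec, K. Gustavsson and B. Mehlig, Annu. Rev. Fluid Mech. **56**, 189 (2024).

[2] J. Bec, L. Biferale, M. Cencini, A. S. Lanotte and F. Toschi, Phys. Fluids **18**, 081702 (2006).

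[3] M. S. Borgas, Phil. Trans. R. Soc. A **342**, 379 (1993).

[4] L. Biferale *et al.*, Phys. Rev. Lett. **93**, 064502 (2004).

[5] R. Benzi *et al.*, J. Fluid Mech. **653**, 221 (2010).

[6] D. Buaria and K. R. Sreenivasan, Phys. Rev. Lett. **131**, 204001 (2023).

[7] O. Kamps, R. Friedrich and R. Grauer, Phys. Rev. E **79**, 066301 (2009).

[8] L. Chevillard *et al.*, Phys. Rev. Lett. **91**, 214502 (2003).

[9] A. Arnèodo *et al.*, Phys. Rev. Lett. **100**, 254504 (2008).

[10] R. Benzi, L. Biferale, E. Calzavarini, D. Lohse and F. Toschi, Phys. Rev. E **80**, 066318 (2009).

[11] P. Isett, *Regularity in time along the coarse scale flow for the incompressible Euler equations*, arXiv:1307.0565.

[12] M.-Y. Chang, *A Hölder estimate for the trajectories of the Navier–Stokes equations*, arXiv:2605.22006.

[13] T. D. Drivas, *Mathematical theorems on turbulence*, arXiv:2601.09619.

[14] A. D. Bragg, P. J. Ireland and L. R. Collins, Phys. Rev. E **92**, 023029 (2015).

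[15] E. Balkovsky, G. Falkovich and A. Fouxon, Phys. Rev. Lett. **86**, 2790 (2001).

[16] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).

[17] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[18] M. Nelkin, Phys. Rev. A **42**, 7226 (1990).
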